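\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\SOS}{\mathsf{SOS}}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bD}{\bm D}
\newcommand{\bH}{\bm H}
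\newcommand{\bI}{\bm I}
\newcommand{\bK}{\bm K}
\newcommand{\bM}{\bm M}
\newcommand{\bP}{\bm P}
\newcommand{\bR}{\bm R}
\newcommand{\bW}{\bm W}
\newcommand{\bY}{\bm Y}
\newcommand{\bZ}{\bm Z}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\be}{\bm e}
\newcommand{\bbm}{\bm m}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}

\title{A Short Proof of the Degree 4 Sum-of-Squares Lower Bound for the Sherrington-Kirkpatrick Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kunisky and Bandeira that the Montanari-Sen witness for the Sherrington-Kirkpatrick Hamiltonian, mixed with an arbitrarily small multiple of the identity, is with high probability feasible for the degree 4 sum-of-squares relaxation. We deduce it from a deterministic fact: if $\bM$ is a correlation matrix whose off-diagonal entries have magnitude at most $\mu$, then $(1-\alpha)\bM+\alpha\bI$ has a degree 4 pseudomoment extension whenever $18\mu^2\|\bM\|_{\op}^3\le\alpha\le 1$. The proof adds one symmetrized term to the known pseudomoments, after which positivity follows by completing a square.
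\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Certifying bounds on the Sherrington-Kirkpatrick Hamiltonian}

Let $\bW\sim\GOE(N)$. That is, $\bW$ is a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent centered gaussians, of variance $2/N$ on the diagonal and $1/N$ off it. Our subject is the optimization problem
\begin{equation}
  \mathsf{M}(\bW) := \frac1N\max_{\bx\in\{\pm1\}^N}\bx^\top\bW\bx ,
\end{equation}
which asks for a ground state of the Sherrington-Kirkpatrick spin glass \cite{SK}. Its value converges to about $1.5264$, as predicted by Parisi \cite{Parisi} and proved by Talagrand \cite{Talagrand}. The obvious efficiently computable upper bound is $\lambda_{\max}(\bW)\approx 2$.

Kunisky and Bandeira \cite{KB}, and independently Mohanty, Raghavendra, and Xu \cite{MRX}, showed that the degree 4 sum-of-squares relaxation does asymptotically no better than this. In both papers, most of the effort goes into showing that one explicit matrix is positive semidefinite. This suggests the following question.

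\begin{question}
Can the pseudomoments be chosen so that their positivity is visible from an identity?
\end{question}

\noindent
We show that they can, up to one error term that is easy to bound. The only probabilistic estimate needed for the main theorem is then a tail bound for $\chi^2$ random variables.

\subsection{Sum-of-squares relaxations}

Write $\binom{[N]}{\le k}$ for the family of subsets of $[N]$ with at most $k$ elements, and $\triangle$ for symmetric difference.

\begin{definition}
\label{def:pm}
For even $d$, a \emph{degree $d$ pseudomoment matrix} is a matrix $\bZ\succeq\bm0$ indexed by $\binom{[N]}{\le d/2}$ such that $Z_{SS'}$ is a function of $S\triangle S'$ alone and $Z_{SS}=1$. It \emph{extends} the $N\times N$ matrix with entries $Z_{\{i\}\{j\}}$. The set of matrices having such an extension is $\fE_d^N$, and the degree $d$ relaxation of $\mathsf M(\bW)$ is
\begin{equation}
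  \SOS_d(\bW):=\frac1N\max_{\bM\in\fE_d^N}\la\bW,\bM\ra .
\end{equation}
\end{definition}

\noindent
In particular, $\fE_2^N$ consists of the \emph{correlation matrices}, the positive semidefinite matrices with unit diagonal.

\subsection{Prior work}
\label{sec:prior}

\paragraph{The degree 2 lower bound}
Let $1\le r<N$ be an integer and $\delta=r/N$. Let $\bP$ be the orthogonal projector to the span of the top $r$ eigenvectors of $\bW$, and let $\bD$ be the diagonal part of $\bP$, which is almost surely invertible. Montanari and Sen \cite{MS} proved that $\SOS_2(\bW)\to2$ using the correlation matrix
\begin{equation}
  \bM^{(\delta)}:=\bD^{-1/2}\bP\bD^{-1/2}.
\end{equation}
As in \cite{KB}, we refer to it as the \emph{Montanari-Sen witness}.

\paragraph{The two degree 4 lower bounds}
The work closest to ours is \cite{KB}. From it we take the leading terms of our pseudomoments, and the plan of first repairing the entries with repeated indices and then mixing with the identity. The hardest step there is to determine, up to $o(1)$ in operator norm, the entrywise square of $\bM^{(\delta)}$. This uses fourth moments of Haar matrices, concentration on the Stiefel manifold, separate nets for sparse and for flat vectors, and a comparison of normalized with unnormalized frames. Our proof needs no such estimate.

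The idea of a deterministic lift from degree 2 to degree 4, with a loss governed by entry sizes and norms, is due to \cite{MRX}. We also follow them in bounding norms by factoring matrices. Their lift comes from pseudocalibration, and its analysis takes about 25 pages of bounds on graphical matrices. It replaces $M_{ij}$ by a multiple of $M_{ij}+M_{ij}^3$, and its loss is linear in the largest off-diagonal entry. Our lift only rescales the off-diagonal entries, and its loss is quadratic.

\paragraph{Higher degrees and corrected pseudomoments}
With much longer arguments, Kunisky \cite{Kun} extended the lower bound on the value to degree 6, and Ghosh, Jeronimo, Jones, Potechin, and Rajendran \cite{GJJPR} extended it to degree $N^{\Omega(1)}$. We prove nothing beyond degree 4. The general extension theorem of \cite{Kun} requires the entrywise square of $\bM$ to be close to the identity in operator norm. This fails for $\bM^{(\delta)}$ with small $\delta$, and the low-rank case is treated there with an adjustment. That adjustment is the nearest precedent we know for our extra term. As we recall it, it is built from the entries of $\bM^2$, which corresponds to replacing the matrix $\bH$ below by a multiple of the all-ones matrix. Using $\bH$ itself is what gives an exact identity. Adding a term to natural degree 4 pseudomoments to restore positivity also appears in earlier work on planted clique \cite{HKP}.

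\section{Results}

Our goal is the following quantitative form of Theorem 2.1 of \cite{KB}.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $1\le r<N$ and $\delta=r/N$, and suppose that $C\log N/(\delta^4N)\le\alpha\le1$. Then,
\begin{equation}
  \PP\left[(1-\alpha)\bM^{(\delta)}+\alpha\bI\in\fE_4^N\right]\ge1-\frac4N .
\end{equation}
In particular, for any fixed $\alpha,\delta\in(0,1)$, this probability tends to $1$ as $N\to\infty$.
\end{theorem}

\noindent
Since the bound is uniform in $r$, it also covers $r=\lfloor\delta N\rfloor$ when $\delta N$ is not an integer. We will obtain it from a statement involving no randomness.

\begin{theorem}
\label{thm:lift}
Let $\bM\in\fE_2^N$, and set $\mu:=\max_{i\ne j}|M_{ij}|$ and $L:=\|\bM\|_{\op}$. If $18\mu^2L^3\le\alpha\le1$, then $(1-\alpha)\bM+\alpha\bI\in\fE_4^N$.
\end{theorem}

The lower bound on the value of the relaxation follows as in \cite{MS,KB}.

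\begin{corollary}
For every $\epsilon>0$, we have $\PP[\SOS_4(\bW)\ge2-\epsilon]\to1$ as $N\to\infty$.
\end{corollary}

\begin{proof}
Assume $\epsilon<1$. By Wigner's semicircle law, we may choose $r=r(N)$, with $\delta=r/N$ bounded away from zero, so that the top $r$ eigenvalues of $\bW$ exceed $2-\epsilon/2$ with high probability. In that case $N^{-1}\la\bW,\delta^{-1}\bP\ra\ge2-\epsilon/2$.

By Proposition~\ref{prop:witness} below, with high probability $\|\bD-\delta\bI\|_{\op}=o(1)$, and hence $\|\bM^{(\delta)}-\delta^{-1}\bP\|_F=o(\sqrt N)$. Since $\EE\|\bW\|_F^2=N+1$, the Cauchy-Schwarz inequality shows that $N^{-1}\la\bW,\bM^{(\delta)}-\delta^{-1}\bP\ra\to0$ in probability. Also $N^{-1}\Tr(\bW)\to0$ in probability, since $\Tr(\bW)\sim\mathcal N(0,2)$. Theorem~\ref{thm:main} with $\alpha=\epsilon/8$ now gives, with high probability,
\[
  \SOS_4(\bW)\ge(1-\epsilon/8)(2-\epsilon/2)-o(1)\ge2-\epsilon. \qedhere
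\]
\end{proof}

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:lift}. Section~\ref{sec:construction} motivates and defines the pseudomoments. Section~\ref{sec:psd} proves their positivity, and with it Theorem~\ref{thm:lift}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

We write $\circ$ for the entrywise product of vectors or matrices, and $\la\bA,\bB\ra=\Tr(\bA^\top\bB)$. The vector $\diag(\bB)$ is the diagonal of $\bB$, and $\Diag(\bb)$ is the diagonal matrix with diagonal $\bb$.

Given $\bM$, $\mu$, and $L$ as in Theorem~\ref{thm:lift}, let $\bbm_1,\dots,\bbm_N$ be the columns of $\bM$, and define
\begin{equation}
  \bH:=\bM\circ\bM-\bI,\qquad \bu_{ij}:=\bbm_i\circ\bbm_j\in\RR^N .
\end{equation}
Since $\bM$ has unit diagonal and $\bM^2\preceq L\bM$, for all $i,p,q\in[N]$ we have
\begin{equation}
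\label{eq:H}
  0\le H_{pq}\le\mu^2,\qquad \sum_{j=1}^NH_{ij}\le\|\bbm_i\|_2^2=(\bM^2)_{ii}\le L .
\end{equation}

\subsection{Entries and norm of the Montanari-Sen witness}

The next estimate is standard (see \cite{MS,KB}). It is the only place where randomness enters the proof of Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:witness}
Suppose that $\eta:=15\sqrt{(\log N)/r}\le1/2$. With probability at least $1-4/N$, every entry of $\bP-\delta\bI$ has magnitude at most $\delta\eta$. On this event, $\bM=\bM^{(\delta)}$ has $\mu\le2\eta$ and $L\le2/\delta$.
\end{proposition}

\begin{proof}
The law of $\bW$, and hence that of $\bP$, is invariant under orthogonal conjugation. So, for a fixed unit vector $\bv$, the variable $\delta^{-1}\bv^\top\bP\bv$ has the law of
\[
  \frac{(g_1^2+\dots+g_r^2)/r}{(g_1^2+\dots+g_N^2)/N}
\]
for independent standard gaussians $g_i$. We use the bound $\PP[|\chi^2_k/k-1|\ge t]\le2e^{-kt^2/8}$, valid for $0<t<1$ \cite[Example 2.11]{Wai}. Applying it to the numerator and denominator with $t=\eta/3$ gives
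\[
  |\delta^{-1}\bv^\top\bP\bv-1|\le\frac{2t}{1-t}\le\eta
\]
except with probability $4N^{-3}$. Take a union bound over the $N^2$ vectors $\be_i$ and $\bv_\pm=(\be_i\pm\be_j)/\sqrt2$, $i<j$. Since $P_{ij}=\frac12(\bv_+^\top\bP\bv_+-\bv_-^\top\bP\bv_-)$, the first claim follows. On this event $\bD\succeq\frac\delta2\bI$, which together with $\|\bP\|_{\op}=1$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:lift}]
Take $C=576\cdot15^2$. The hypothesis then reads $576\eta^2/\delta^3\le\alpha\le1$, so $\eta\le1/2$. On the event of Proposition~\ref{prop:witness}, we have $18\mu^2L^3\le576\eta^2/\delta^3\le\alpha$, and Theorem~\ref{thm:lift} applies.
\end{proof}

\section{Degree 4 pseudomoment construction}
\label{sec:construction}

From now on, $\bM$ is an arbitrary correlation matrix.

\subsection{Motivation: completing a square}

Kunisky and Bandeira assign to the monomial $x_ix_jx_kx_\ell$ the value
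\begin{equation}
\label{eq:KB}
  M_{ij}M_{k\ell}+M_{ik}M_{j\ell}+M_{i\ell}M_{jk}-2\la\bu_{ij},\bu_{k\ell}\ra .
\end{equation}
For symmetric $\bA$ and $\bb=\diag(\bM\bA\bM)$, the calculation in Section~\ref{sec:main-term} shows that the resulting value of $(\bx^\top\bA\bx)^2$ is a sum of squares minus $2\bb^\top\bH\bb$. This defect is not negligible, because for the Montanari-Sen witness the row sums of $\bH$ are close to $\delta^{-1}-1$. It is the reason that \cite{KB} must study the spectrum of $\bM\circ\bM$.

We cancel the defect instead, by adding $2\bu_{ij}^\top\bH\bu_{k\ell}$ to \eqref{eq:KB}. To keep the formula symmetric, we must add the same expression for the other two pairings of $i,j,k,\ell$. These two terms turn out to contribute further squares, weighted by the \emph{entries} of $\bH$, which are nonnegative.

\subsection{Construction details}

\paragraph{Step 1: A symmetric tensor}
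For all $i,j,k,\ell\in[N]$, not necessarily distinct, define
\begin{align}
  G_{ij,k\ell}&:=M_{ij}M_{k\ell}+2\,\bu_{ij}^\top\bH\bu_{k\ell},\\
  X_{ijk\ell}&:=G_{ij,k\ell}+G_{ik,j\ell}+G_{i\ell,jk}-2\la\bu_{ij},\bu_{k\ell}\ra . \label{eq:X}
\end{align}
The number $G_{ij,k\ell}$ is unchanged by swapping the two pairs or the two indices in a pair, and $\la\bu_{ij},\bu_{k\ell}\ra=\sum_pM_{ip}M_{jp}M_{kp}M_{\ell p}$. Hence $X_{ijk\ell}$ is symmetric in its four indices.

\paragraph{Step 2: Imposing the linear constraints}
For distinct $i,j,k,\ell$, set
\begin{equation}
  y(\varnothing):=1,\qquad y(\{i,j\}):=M_{ij},\qquad y(\{i,j,k,\ell\}):=X_{ijk\ell},
\end{equation}
and let $y$ vanish on sets of odd size. Define $Y_{SS'}:=y(S\triangle S')$ for $S,S'\in\binom{[N]}{\le2}$.

\paragraph{Step 3: Mixing with the identity}
Set $\bZ:=(1-\alpha)\bY+\alpha\bI$. Then $Z_{SS'}$ is a function of $S\triangle S'$, the diagonal entries of $\bZ$ equal $1$, and the block indexed by singletons is $(1-\alpha)\bM+\alpha\bI$. To prove Theorem~\ref{thm:lift}, it remains to show that $\bZ\succeq\bm0$.

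\section{Proof of positive semidefiniteness}
\label{sec:psd}

We need two facts about the tensor \eqref{eq:X}. It is exactly nonnegative on squares, and it nearly respects the constraints $x_i^2=1$.

\begin{lemma}[Main term]
\label{lem:main}
For every symmetric $\bA\in\RR^{N\times N}$,
\begin{equation}
\label{eq:main}
  \sum_{i,j,k,\ell}A_{ij}A_{k\ell}X_{ijk\ell}\ge\la\bA,\bM\ra^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Correction term]
\label{lem:corr}
For each $i\in[N]$, the $N\times N$ matrix $\bR^{(i)}$ with entries $R^{(i)}_{jk}:=X_{iijk}-M_{jk}$ satisfies $\|\bR^{(i)}\|_{\op}\le6\mu^2L^3$.
\end{lemma}

\subsection{Main term: proof of Lemma~\ref{lem:main}}
\label{sec:main-term}

Let $\bB:=\bM\bA\bM$ and $\bb:=\diag(\bB)$. We have $\sum_{i,j}A_{ij}\bu_{ij}=\bb$ and
\[
  \bu_{ik}^\top\bH\bu_{j\ell}=\sum_{p,q}H_{pq}\,(M_{pi}M_{jq})\,(M_{pk}M_{\ell q}).
\]
Therefore,
\begin{align*}
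  \sum_{i,j,k,\ell}A_{ij}A_{k\ell}\,G_{ij,k\ell}&=\la\bA,\bM\ra^2+2\,\bb^\top\bH\bb,\\
  \sum_{i,j,k,\ell}A_{ij}A_{k\ell}\,G_{ik,j\ell}&=\la\bA,\bB\ra+2\sum_{p,q}H_{pq}B_{pq}^2,\\
  \sum_{i,j,k,\ell}A_{ij}A_{k\ell}\,\la\bu_{ij},\bu_{k\ell}\ra&=\|\bb\|_2^2 .
\end{align*}
Since $\bA$ is symmetric, $G_{i\ell,jk}$ contributes the same amount as $G_{ik,j\ell}$. The left-hand side of \eqref{eq:main} thus equals
\begin{equation}
  \la\bA,\bM\ra^2+4\sum_{p,q}H_{pq}B_{pq}^2+2\Big[\la\bA,\bB\ra-\|\bb\|_2^2+\bb^\top\bH\bb\Big].
\end{equation}
The second term is nonnegative because $H_{pq}\ge0$. The bracket is a square: with $\bm\Lambda:=\Diag(\bb)$,
\begin{align*}
  \big\|\bM^{1/2}(\bA-\bm\Lambda)\bM^{1/2}\big\|_F^2
  &=\Tr(\bA\bM\bA\bM)-2\,\Tr(\bm\Lambda\bM\bA\bM)+\Tr(\bm\Lambda\bM\bm\Lambda\bM)\\
  &=\la\bA,\bB\ra-2\|\bb\|_2^2+\bb^\top(\bI+\bH)\bb .
\end{align*}
This proves the lemma. \qed

\subsection{Correction term: proof of Lemma~\ref{lem:corr}}

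By \eqref{eq:X}, we have $X_{iijk}=G_{ii,jk}+2G_{ij,ik}-2\la\bu_{ii},\bu_{jk}\ra$. Substituting $M_{ii}=1$, $\bu_{ii}=(\bI+\bH)\be_i$, and $M_{ij}M_{ik}=\be_i^\top\bu_{jk}$ gives
\begin{align*}
  R^{(i)}_{jk}
  &=2\,\be_i^\top\big[(\bI+\bH)\bH+\bI-(\bI+\bH)\big]\bu_{jk}+4\,\bu_{ij}^\top\bH\bu_{ik}\\
  &=2\,\be_i^\top\bH^2\bu_{jk}+4\,\bu_{ij}^\top\bH\bu_{ik}.
\end{align*}
In matrix form, this says
\begin{equation}
  \bR^{(i)}=\bM\Big(2\,\Diag(\bH^2\be_i)+4\,\bH\circ(\bbm_i\bbm_i^\top)\Big)\bM .
\end{equation}
By \eqref{eq:H}, every entry of $\bH^2$ lies in $[0,\mu^2L]$, and $\|\bH\circ(\bbm_i\bbm_i^\top)\|_F\le\mu^2\|\bbm_i\|_2^2\le\mu^2L$. So the middle factor has operator norm at most $6\mu^2L$. Each outer factor has operator norm $L$, which proves the lemma. \qed

\subsection{Final bound: proof of Theorem~\ref{thm:lift}}

Define a matrix $\bm\Delta$, indexed by the two-element subsets of $[N]$, by
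\[
  \Delta_{\{i,j\}\{k,\ell\}}:=X_{ijk\ell}-Y_{\{i,j\}\{k,\ell\}}.
\]
This entry is zero if the two sets are disjoint. The remaining entries are $\Delta_{\{i,j\}\{i,k\}}=R^{(i)}_{jk}$ for $j,k\ne i$, including the case $j=k$.

Let $\bv=(c,\bw,\ba)$ be a vector indexed by $\binom{[N]}{\le2}$, split according to sets of size $0$, $1$, and $2$. Write $a_{ij}=a_{ji}:=a_{\{i,j\}}$ and $a_{ii}:=0$. Grouping the entries of $\bm\Delta$ by a shared index $i$ counts each diagonal entry twice and every other nonzero entry once. Thus, by Lemma~\ref{lem:corr},
\begin{equation}
\label{eq:Delta}
  \ba^\top\bm\Delta\ba=\sum_i\sum_{j,k}a_{ij}R^{(i)}_{jk}a_{ik}-\sum_{i<j}a_{ij}^2R^{(i)}_{jj}
  \le6\mu^2L^3\big(2\|\ba\|_2^2+\|\ba\|_2^2\big)\le\alpha\|\ba\|_2^2 .
\end{equation}
Now let $A_{ij}:=a_{ij}/2$. By Lemma~\ref{lem:main} and \eqref{eq:Delta},
\begin{align*}
  \bv^\top\bY\bv
  &=\bw^\top\bM\bw+c^2+2c\la\bA,\bM\ra+\sum_{i,j,k,\ell}A_{ij}A_{k\ell}X_{ijk\ell}-\ba^\top\bm\Delta\ba\\
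  &\ge\bw^\top\bM\bw+\big(c+\la\bA,\bM\ra\big)^2-\alpha\|\ba\|_2^2\\
  &\ge-\alpha\|\bv\|_2^2 .
\end{align*}
Hence $\bY\succeq-\alpha\bI$, and $\bZ=(1-\alpha)\bY+\alpha\bI\succeq\alpha^2\bI\succeq\bm0$. This completes the proof of Theorem~\ref{thm:lift}, and therefore of Theorem~\ref{thm:main}. \qed

\begin{remark}
Without the added term, Lemma~\ref{lem:main} fails badly even when $\mu\to0$ and $L=2$. Let $\bm U$ be an $n\times n$ orthogonal matrix with entries $\pm n^{-1/2}$, let $N=4n$, and take
\[
  \bK=\begin{bmatrix}\bm0&\bm U\\ \bm U^\top&\bm0\end{bmatrix},\qquad
  \bM=(\bI+\bK)\oplus(\bI+\bK),\qquad \bA=\bK\oplus(-\bK).
\]
Then $\la\bA,\bM\ra=0$, $\la\bA,\bB\ra=2N$, and $\|\bb\|_2^2=4N$. So \eqref{eq:KB} assigns to $(\bx^\top\bA\bx)^2$ the value $-4N=-4\|\bA\|_F^2$. Any proof that \eqref{eq:KB} is nearly positive must therefore use more about the witness than the sizes of $\mu$ and $L$.
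\end{remark}

\end{document}
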